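\documentclass{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumptions}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\h}{ht}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title[A Short Proof of Smith's Formula for the Core]{A Short Proof of Smith's Formula for the Core \\ of Certain Strongly Stable Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a strongly stable ideal of degree two and height $g$ in a polynomial ring in $d$ variables over a field of characteristic zero. B.~Smith proved that if $I$ has the $G_d$ property, then the intersection of all reductions of $I$ is $I\m^{g-1}$, where $\m$ is the homogeneous maximal ideal. We give a short, self-contained proof. It needs no residual intersections and no general or minimal reductions. One inclusion follows from the long exact sequence of Koszul homology by deleting one variable at a time, and the other follows by polarizing a form of degree $g$.
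\end{abstract}

\maketitle

\section{Introduction}

A \emph{reduction} of an ideal $I$ in a Noetherian ring $R$, in the sense of Northcott and Rees \cite{NR}, is an ideal $J \subseteq I$ such that $I^{r+1}=JI^r$ for some $r \geq 0$. This amounts to asking that the Rees algebra $R[It]$ be integral over $R[Jt]$. Intersecting all the reductions of $I$ gives the \emph{core} of $I$, first considered by Rees and Sally \cite{RS}. To show that an element belongs to the core, one must control infinitely many ideals at once. The usual remedy comes from the work of Corso, Polini and Ulrich \cite{CPU}, who showed that finitely many general reductions suffice when the residual intersections of $I$ are well behaved.

Now let $R=k[X_1,\ldots,X_d]$, with $k$ a field of characteristic zero, and let $\m=(X_1,\ldots,X_d)$. Smith \cite[Theorem 5.1]{Smith} proved that
\[ \core(I)=I\m^{g-1} \]
for every strongly stable ideal $I$ of degree two and height $g$ which has the $G_d$ property. (These terms are defined in Section 2.) She first establishes an Artin--Nagata property for $I$. This makes available a theorem of Polini and Ulrich, now found in \cite{FMPU}, which describes the core through one general reduction. A theorem of Chardin, Eisenbud and Ulrich \cite{CEU} on Hilbert functions of residual intersections then lets her replace the general reduction by an explicit ``diagonal'' one. She shows that the diagonal reduction contains $I\m^{g-1}$ by an induction along an algorithmically defined order on monomials. For the opposite inclusion, she proves that the core is strongly stable and computes a socle by means of a determinant.

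Two later papers are closely related. Corso, Nagel, Petrovi\'c and Yuen \cite{CNPY} studied diagonal reductions for a larger class of ideals. They connected these to the Dedekind--Mertens formula, and obtained their reduction numbers from the regularity of the special fiber ring. Fouli, Monta\~no, Polini and Ulrich \cite[Section 6]{FMPU} verified the residual conditions for lex-segment ideals and conjectured an extension of Smith's formula to higher degrees, of which they proved one inclusion and many cases. We know of no earlier proof of Smith's formula that avoids residual intersections.

In this paper we work directly with an arbitrary reduction $J$, which need not be homogeneous or minimal, and prove that $I\m^{g-1}=J\m^{g-1}$. The reason for this equality is that the $R[It]$-module $\m^{g-1}R[It]$ has Castelnuovo--Mumford regularity zero. It is well known that regularity bounds reduction numbers; see Trung \cite{T1,T2}. We need only a very special case of this principle, which we prove in a few lines. Our main observation is that, modulo a single nonzerodivisor, the module $\m^{g-1}R[It]$ is built from modules of the same kind in fewer variables and modules concentrated in degree zero. For the opposite inclusion we keep Smith's idea of passing to a complete intersection of $g$ quadrics in $g$ variables. By letting the projection vary, we can take these quadrics to be the squares of the variables, so that no socle has to be computed.

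The paper is arranged as follows. Section 2 fixes the setting and records three formal properties of Koszul homology. Section 3 contains two elementary facts about strongly stable ideals. In Section 4 we show that every reduction contains $I\m^{g-1}$, and in Section 5 we complete the proof of the formula (Theorem \ref{core thm}). Beyond the characterization of reductions recalled in the first paragraph, no result of the papers cited above is used.

\section{Preliminaries}

A monomial ideal in a polynomial ring with ordered variables is \emph{strongly stable} if, whenever one occurrence of a variable in a monomial of the ideal is replaced by an earlier variable, the result is again in the ideal. It has \emph{degree two} if it is generated by quadratic monomials. An ideal $I \subset R$ has the \emph{$G_d$ property} if $I_\p$ can be generated by $\h \p$ elements for each prime $\p \supseteq I$ of height less than $d$.

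\begin{ass}\label{ring}
Throughout, $k$ is a field of characteristic zero, $R=k[X_1,\ldots,X_d]$ and $\m=(X_1,\ldots,X_d)$. The ideal $I \subset R$ is nonzero and strongly stable of degree two, and $g=\h I$.
\end{ass}

If $X_iX_j \in I$ and $i \leq j$, then $X_i^2 \in I$. Hence $g$ is the largest index with $X_g^2 \in I$, and
\begin{equation}\label{height}
(X_1,\ldots,X_g)^2 \subseteq I \subseteq (X_1,\ldots,X_g).
\end{equation}

Fix a reduction $J=(f_1,\ldots,f_c)$ of $I$, and grade $R[It]$ by the degree in $t$. For a finitely generated graded $R[It]$-module $M$, let $H_i(M)$ be the $i$th homology of the Koszul complex of $f_1t,\ldots,f_ct$ on $M$. The $i$th term of this complex is a direct sum of copies of $M(-i)$. Each $H_i(M)$ is a finitely generated graded module over $R[It]/(Jt)$. The component of this ring in degree $n \geq 1$ is $I^n/JI^{n-1}$, which is zero for large $n$. Therefore
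\begin{equation}\label{large}
H_i(M)_n=0 \quad \text{for } n \gg 0.
\end{equation}
We call $M$ \emph{linear} (with respect to $f_1,\ldots,f_c$) if $H_i(M)_n=0$ whenever $n>i$. This is a form of the condition that $M$ have regularity at most zero (compare \cite{BCV}), and the next lemma consists of the corresponding standard facts.

\begin{lem}\label{linear}
Let $M$ be a finitely generated graded $R[It]$-module. Each of the following conditions implies that $M$ is linear:
\begin{enumerate}
\item[(a)] $M$ is concentrated in degree zero;
\item[(b)] $M$ has a graded submodule $N$ such that $N$ and $M/N$ are linear;
\item[(c)] $M/zM$ is linear for some $z \in It$ which is a nonzerodivisor on $M$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), the $i$th term of the Koszul complex is concentrated in degree $i$. In case (b), use the exact sequence $H_i(N) \to H_i(M) \to H_i(M/N)$. In case (c), we have exact sequences
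\[ H_{i+1}(M/zM)_{n+1} \longrightarrow H_i(M)_n \stackrel{z}{\longrightarrow} H_i(M)_{n+1}, \]
whose first term is zero for all $n>i$. For such $n$ we obtain injections
\[ H_i(M)_n \hookrightarrow H_i(M)_{n+1} \hookrightarrow H_i(M)_{n+2} \hookrightarrow \cdots, \]
so $H_i(M)_n=0$ by \eqref{large}.
\end{proof}

\section{Two Properties of a Strongly Stable Ideal}

The $G_d$ property enters only through the following statement. It is one direction of \cite[Proposition 3.1]{Smith}, and we include a proof, which is essentially Smith's.

\begin{prop}\label{Gd}
If $I$ has the $G_d$ property, then $(X_1,\ldots,X_{g-1})\m \subseteq I$.
\end{prop}

\begin{proof}
If not, then by strong stability there is a least $a<g$ with $X_aX_d \notin I$. Let $e$ be the largest index with $X_aX_e \in I$. By \eqref{height} we have $g \leq e<d$, and $\p=(X_1,\ldots,X_e)$ contains $I$. Now $X_d$ is a unit in $R_\p$, and every $X_iX_j \in I$ with $a \leq i \leq j$ has $j \leq e$. So $I_\p$ is generated by $X_1,\ldots,X_{a-1}$ together with the quadratic monomials of $I$ in $X_a,\ldots,X_e$. These generators are monomials in the regular system of parameters $X_1,\ldots,X_e$, and none divides another, so they form a minimal generating set. Among them are the $e+1$ elements
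\[ X_1,\ldots,X_{a-1}, \qquad X_a^2,X_aX_{a+1},\ldots,X_aX_e, \qquad X_g^2. \]
As $\h \p=e<d$, this contradicts the $G_d$ property.
\end{proof}

We state the second property for an arbitrary polynomial ring, since it will be applied after some variables have been set equal to zero.

\begin{lem}\label{exchange}
Let $L \neq 0$ be a strongly stable ideal of degree two in a polynomial ring $S$ over $k$ with homogeneous maximal ideal $\n$. Let $x$ be the first variable of $S$, and let $y$ be the last variable such that $xy \in L$ (possibly $y=x$).
\begin{enumerate}
\item[(a)] For $s \geq 0$ and $n \geq 1$, we have $\n^sL^n \cap (xy)=xy\,\n^sL^{n-1}$.
\item[(b)] If $y$ is the last variable of $S$, then for $s \geq 1$ and $n \geq 0$, we have $\n^sL^n \cap (y)=y\,\n^{s-1}L^n$.
\end{enumerate}
\end{lem}

\begin{proof}
In both parts the right side is clearly contained in the left. Write a monomial of the left side as $uq_1\cdots q_n$, where $u$ is a monomial of degree at least $s$ and the $q_i$ are quadratic monomials in $L$. We shall exchange variables between these factors, one for one. A factor $q_i$ remains in $L$ as long as the variable it receives is no later than the one it gives up.

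(a) If $x$ divides no $q_i$, then it divides $u$, and we exchange it with a variable of $q_1$. So we may assume that $q_1=xx'$ for a variable $x'$, which by the choice of $y$ is no later than $y$. If $x' \neq y$, then $y$ divides one of the other factors, and we exchange that $y$ with $x'$. Now $q_1=xy$, as required.

(b) If $y$ does not divide $u$, then it divides some $q_i$, and we exchange it with any variable of $u$. Now $y$ divides $u$, as required.
\end{proof}

\section{An Arbitrary Reduction}

The goal of this section is the following equality, which gives one inclusion of Theorem \ref{core thm}.

\begin{prop}\label{Im J}
Suppose that $(X_1,\ldots,X_{g-1})\m \subseteq I$. Then $I\m^{g-1}=J\m^{g-1}$ for every reduction $J$ of $I$.
\end{prop}

Fix $J$ and its generators as in Section 2. We shall show that $\m^{g-1}R[It]$ is linear, by an induction over the following modules. For $V \subseteq \{X_1,\ldots,X_d\}$, regard $k[V]$ as the quotient of $R$ by the variables outside $V$. For $s \geq 0$, let $M(V,s)$ be the image of $\m^sR[It]$ under the map $R[t] \to k[V][t]$. This is a finitely generated graded $R[It]$-module. Directly from the definition, for each $v \in V$ we have
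\begin{equation}\label{delete}
M(V,s)\big/\big(M(V,s) \cap v\,k[V][t]\big) \cong M(V \setminus \{v\},s).
\end{equation}

\begin{lem}\label{induction}
Suppose that $(X_1,\ldots,X_{g-1})\m \subseteq I$. Then $M(V,s)$ is linear whenever $s \geq \lvert V \cap \{X_1,\ldots,X_{g-1}\}\rvert$.
\end{lem}

\begin{proof}
We use induction on $\lvert V \rvert$. Put $S=k[V]$, $\n=\m S$ and $L=IS$, so that
\[ M:=M(V,s)=\bigoplus_{n \geq 0}\n^sL^nt^n \subseteq S[t]. \]
If $L=0$, as happens when $V$ is empty, then $M$ is linear by Lemma \ref{linear}(a). Otherwise $L$ is a nonzero strongly stable ideal of degree two in $S$. Choose $x$ and $y$ as in Lemma \ref{exchange}. By \eqref{height}, $x$ is one of $X_1,\ldots,X_g$.

The element $z=xyt \in It$ is a nonzerodivisor on $S[t]$, hence on $M$. By Lemma \ref{linear}(b) and (c), it is enough to show that the three successive quotients of the chain
\[ zM \ \subseteq\ M \cap xyS[t] \ \subseteq\ M \cap yS[t] \ \subseteq\ M \]
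are linear. The quotient on the left is concentrated in degree zero by Lemma \ref{exchange}(a), so it is linear. The quotient on the right is $M(V \setminus \{y\},s)$ by \eqref{delete}, so it is linear by induction. For the middle quotient there are two cases.

\emph{Case 1:} $x=X_g$. Then $L \subseteq (x)$ by \eqref{height}, and $L=(x^2)$ if $y=x$. Whether or not $y=x$, it follows that $L \cap (y) \subseteq (xy)$. So the middle quotient is concentrated in degree zero, and is linear.

\emph{Case 2:} $x \in \{X_1,\ldots,X_{g-1}\}$. Then $s \geq 1$. Moreover $x\m \subseteq I$, so $y$ is the last variable of $S$. Lemma \ref{exchange}(b) gives $M \cap yS[t]=yM(V,s-1)$. Cancelling $y$, we find that the middle quotient is isomorphic to
\[ M(V,s-1)\big/\big(M(V,s-1) \cap xS[t]\big) \cong M(V \setminus \{x\},s-1). \]
Since one of $X_1,\ldots,X_{g-1}$ has been removed from $V$, this module is linear by induction.
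\end{proof}

\begin{proof}[Proof of Proposition \ref{Im J}]
Apply Lemma \ref{induction} with $V=\{X_1,\ldots,X_d\}$ and $s=g-1$. It shows that $M=\m^{g-1}R[It]$ is linear. In particular,
\[ I\m^{g-1}/J\m^{g-1} \cong H_0(M)_1=0. \qedhere \]
\end{proof}

\section{The Formula for the Core}

We now come to Smith's theorem. The normalization $X_1X_d \in I$ made in \cite{Smith} is not needed.

\begin{thm}[{\cite[Theorem 5.1]{Smith}}]\label{core thm}
With $R$, $\m$, $I$ and $g$ as in Assumptions \ref{ring}, suppose that $I$ has the $G_d$ property. Then $\core(I)=I\m^{g-1}$.
\end{thm}

What remains is to produce, for each polynomial with a term of degree at most $g$, a reduction which does not contain it.

\begin{prop}\label{avoid}
If $f \in R$ and $f \notin \m^{g+1}$, then $I$ has a homogeneous reduction $J$ with $f \notin J$.
\end{prop}

\begin{proof}
After multiplying $f$ by a power of $X_1$, we may assume that its homogeneous component $F$ of degree $g$ is nonzero. Vectors $p_1,\ldots,p_g \in k^d$ define a graded homomorphism
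\[ \pi: R \longrightarrow k[Y_1,\ldots,Y_g], \qquad \pi(q)=q(Y_1p_1+\cdots+Y_gp_g). \]
The coefficient of $Y_1\cdots Y_g$ in $\pi(f)$ is a polynomial in the entries of $p_1,\ldots,p_g$. It is not the zero polynomial, because its value at $p_1=\cdots=p_g=p$ is $g!\,F(p)$. The determinant of the first $g$ coordinates of $p_1,\ldots,p_g$ is also a nonzero polynomial. As $k$ is infinite, we may choose $p_1,\ldots,p_g$ so that neither vanishes. Then $\pi(f) \notin (Y_1^2,\ldots,Y_g^2)$, and there are linear forms $l_1,\ldots,l_g$ in $X_1,\ldots,X_g$ with $\pi(l_i)=Y_i$. By \eqref{height}, all products $l_il_j$ lie in $I$. Set
\[ J=(l_1^2,\ldots,l_g^2)+(I \cap \ker \pi) \subseteq I. \]
Since $\pi(J) \subseteq (Y_1^2,\ldots,Y_g^2)$, we have $f \notin J$.

Every quadratic form in $I$ has the same image under $\pi$ as some $k$-linear combination of the $l_il_j$, and so differs from that combination by an element of $I \cap \ker \pi$. Thus $I=J+(l_1,\ldots,l_g)^2$. The equations $(l_il_jt)^2=(l_i^2t)(l_j^2t)$ now show that $R[It]$ is integral over $R[Jt]$. Hence $J$ is a reduction of $I$.
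\end{proof}

\begin{proof}[Proof of Theorem \ref{core thm}]
By Propositions \ref{Gd} and \ref{Im J}, every reduction of $I$ contains $I\m^{g-1}$. Together with Proposition \ref{avoid}, this gives
\[ I\m^{g-1} \subseteq \core(I) \subseteq I \cap \m^{g+1}. \]
The two outer ideals are equal, because $I$ is generated by quadratic forms.
\end{proof}

We end with two variants that the same argument provides.

\begin{rem}
The formula also holds in $R_\m$. Given a reduction of $I_\m$, the proof of Proposition \ref{Im J} applies once all the modules are localized at $\m$. For the other inclusion, the reductions in Proposition \ref{avoid} are homogeneous, and so satisfy $J_\m \cap R=J$.
\end{rem}

\begin{rem}
The formula holds over every infinite field. The characteristic was used only to ensure that $g! \neq 0$ in Proposition \ref{avoid}. To avoid this, replace $(Y_1^2,\ldots,Y_g^2)$ by
\[ C=(Y_1^2-Y_1Y_2,\ \ldots,\ Y_{g-1}^2-Y_{g-1}Y_g,\ Y_g^2), \]
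and replace the $l_i^2$ by the corresponding quadrics in $l_1,\ldots,l_g$. The generators of $C$ have pairwise coprime lexicographic initial terms $Y_i^2$, so the squarefree monomials are a basis modulo $C$. In particular $C$ contains all forms of degree greater than $g$. Being generated by quadrics, it is therefore a reduction of $(Y_1,\ldots,Y_g)^2$, and so $J$ is again a reduction of $I$. Moreover $Y_1^g \equiv Y_1Y_2^{g-1} \equiv \cdots \equiv Y_1\cdots Y_g$ modulo $C$. Hence the coefficient of $Y_1\cdots Y_g$ in the normal form of $\pi(f)$ is a polynomial in $p_1,\ldots,p_g$ whose value at $(p,0,\ldots,0)$ is $F(p)$, and the proof goes through as before.
\end{rem}

\end{document}
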